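\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[left=2cm,right=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}[Theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Mo}{\mathcal{M}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title[Stochastic NLS with mass-supercritical noise]{Global solutions and scattering for the stochastic NLS with mass-supercritical noise}
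\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global existence and uniqueness for large $H^1$ data for the defocusing stochastic NLS with conservative noise of power type, in a range where both the drift and the noise may be mass-supercritical. On the line, every power of the noise is admissible if the defocusing power is large enough. For radial solutions in three dimensions, the result includes the cubic and the energy-critical quintic equation. If the noise is mass-supercritical and the gradients of its coefficients decay in space, the solutions scatter almost surely. The noise need not be small or decay in time. The proof uses Morawetz identities, which receive no It\^o correction, to control the energy that the noise injects.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with large solutions of the defocusing stochastic nonlinear Schr\"odinger equation
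\begin{equation}\label{SNLS}
\left\{
\begin{aligned}
\df u&=\Big(\im\Delta u-\im|u|^{\alpha-1}u-\frac12\sum_{m=1}^\infty e_m^2|u|^{2(\gamma-1)}u\Big)\df t-\im\sum_{m=1}^\infty e_m|u|^{\gamma-1}u\,\df\beta_m,\\
u(0)&=u_0\in H^1(\R^d).
\end{aligned}\right.
\end{equation}
Here $\alpha,\gamma>1$, the coefficients $e_m$ are real functions of $x$, and the $\beta_m$ are independent Brownian motions. The last drift term turns the It\^o integral into a Stratonovich integral. Thus the noise rotates the phase of $u$ at a rate that depends on the intensity, and it conserves the mass $\norm{u}_{L^2}^2$. Noise of this kind describes, for instance, an optical fibre whose nonlinear coefficient fluctuates rapidly \cite{ABP}.

The drift and the noise are critical for the scaling of the mass at
\[
\alpha_c:=1+\frac4d,\qquad \gamma_c:=1+\frac2d,
\]
respectively. If either exponent is larger, mass conservation gives no control at small scales, and one turns to the energy
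\[
E(u):=\frac12\int|\nabla u|^2\,\df x+\frac1{\alpha+1}\int|u|^{\alpha+1}\,\df x .
\]
The energy is not conserved. It\^o's formula gives
\begin{equation}\label{heatingIntro}
\df E(u)=\frac12\sum_m\int|u|^2\big|\nabla\big(e_m|u|^{\gamma-1}\big)\big|^2\,\df x\,\df t+\text{martingale}.
\end{equation}
For linear noise, $\gamma=1$, the drift in \eqref{heatingIntro} is bounded by the mass. For $\gamma>1$ it contains $\int|u|^{2\gamma-2}|\nabla|u||^2$. This term is superlinear in the energy, however strong the defocusing nonlinearity is, so Gronwall's lemma does not apply.

For linear noise, the global theory goes back to de Bouard and Debussche \cite{BD99,BD03} and to Barbu, R\"ockner and Zhang \cite{BRZ}. It was extended to critical $\alpha$ by Fan and Xu \cite{FX} and by Zhang \cite{Zhang}. Scattering is known for noise that decays in time \cite{HRZ} and for small localized noise \cite{FXZ}. Brze\'zniak and Millet \cite{BM} introduced the stochastic Strichartz estimates and used them to treat slowly growing nonlinear noise on compact surfaces. A nonlocal superlinear noise, which prevents blow-up but does not conserve the mass, is studied in \cite{BFMZ}.

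Three works are closest to ours. Hornung \cite{Hornung} constructed local $L^2$ solutions of \eqref{SNLS} for $\alpha\le\alpha_c$ and $\gamma\le\gamma_c$. He showed that they are global if $\alpha<\alpha_c$ and $\gamma$ is close enough to $1$. Sauerbrey and van Winden \cite{SvW} obtained local $H^1$ solutions for all energy-subcritical exponents. Their solutions are global if the noise is linear, or if both $\alpha<\alpha_c$ and $\gamma<\gamma_c$. They leave the local theory at the energy-critical exponent open. Fukuizumi, Killip and Vi\c{s}an \cite{FKV} proved global existence and scattering for small data when $d=1$ and $\gamma=\gamma_c$, with a single Brownian motion and no deterministic nonlinearity. To our knowledge, these and other published results give no global solution with large data for \eqref{SNLS} with $\gamma>1$ once one of the two exponents is mass-supercritical.

We address two questions.
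\begin{itemize}
\item Are large solutions global for some $\gamma>\gamma_c$, where the noise is supercritical for the conserved mass and its injection of energy is superlinear?
\item If so, does a noise that acts for all time inject only a finite amount of energy, and do the solutions scatter?
\end{itemize}
Both answers are positive, in one dimension and for radial solutions in three dimensions, in the range
\[
\gamma<\gamma_*:=\gamma_c+\tfrac18(\alpha-\alpha_c).
\]

\begin{Theorem}\label{main}
Let $u_0\in H^1(\R^d)$, and let $e_m$ be real valued with $\sum_m\norm{e_m}_{W^{1,\infty}}^2<\infty$. Assume one of the following.
\begin{enumerate}
\item[(i)] $d=1$, $\alpha>5$ and $1<\gamma<\frac{\alpha+19}{8}$.
\item[(ii)] $d=3$, $\frac73<\alpha\le5$, $1<\gamma<\frac{\alpha+11}{8}$, and $u_0$ and all $e_m$ are radial.
\end{enumerate}
Then the following holds.
\begin{enumerate}
\item[a)] Equation \eqref{SNLS} has a unique global mild solution in the sense of Definition \ref{defSol}. It conserves the mass, and for all $k,T<\infty$,
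\begin{equation}\label{moments}
\E\sup_{0\le t<T}\norm{u(t)}_{H^1}^k<\infty .
\end{equation}
\item[b)] Suppose in addition that
\begin{equation}\label{scat}
\gamma>\gamma_c\qquad\text{and}\qquad\sum_m|\nabla e_m(x)|^2\le C(1+|x|)^{-2}.
\end{equation}
Then \eqref{moments} holds with $T=\infty$, and there is an $H^1$-valued random variable $u_+$ such that
\[
\lim_{t\to\infty}\norm{u(t)-e^{\im t\Delta}u_+}_{H^1}=0\qquad\text{almost surely.}
\]
\end{enumerate}
\end{Theorem}

Neither $u_0$ nor the $e_m$ have to be small. Condition \eqref{scat} allows constant coefficients, and hence the noise $\sigma|u|^{\gamma-1}u\circ\df\beta$ with a single Brownian motion and any $\sigma\in\R$. On the line, every $\gamma>1$ is admissible for large $\alpha$, and the fluctuating Kerr nonlinearity $\gamma=3$ is admissible for every $\alpha>5$. In three dimensions we obtain $\gamma<\frac74$ for the cubic equation and $\gamma<2$ for the energy-critical quintic equation, while $\gamma_c=\frac53$. We do not claim that $\gamma_*$ is optimal, and we do not treat $d=2$ or nonradial data in $d=3$; see Remark \ref{limits}.

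The proof rests on the following observation. The noise leaves the density $\rho=|u|^2$ unchanged, and it shifts the momentum density $j=\operatorname{Im}(\bar u\nabla u)$ by a function of $\rho$ and $x$ alone. Therefore a functional that is linear in $j$, with a weight depending on $\rho$ and $x$, has no It\^o correction. The Morawetz functionals have this form. Let $\En$ be the maximal energy, $H$ the injected energy and $D$ the space-time integral that the Morawetz identity controls. In the sense of moments and up to lower order terms, we prove
\[
\En\lesssim1+H,\qquad D\lesssim\En^{1/2}+H^{1/2},\qquad H\lesssim\En^\theta D.
\]
The last inequality uses the pointwise bound on $u$ provided by the potential energy, and it holds with some $\theta<\frac12$ when $\gamma<\gamma_*$. Together the three inequalities are sublinear, so they bound $\En$.

The deterministic Morawetz identities are not new. In three dimensions we use that of Lin and Strauss \cite{LS}. On the line we use the interaction identity of Planchon and Vega \cite{PV} and Colliander, Grillakis and Tzirakis \cite{CGT}, which descends from \cite{CKSTT04}. A stochastic virial identity for linear noise appears in \cite{BD05}. Viewing a critical stochastic equation as a perturbation of the deterministic one follows \cite{FX,OO,Zhang}, and the cutoff in the fixed point argument is adapted from \cite{BD99,Hornung}.

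The article is organized as follows. Section \ref{secSetting} contains the notation, the Strichartz estimates and a deterministic perturbation lemma. In Section \ref{secLocal}, we solve an equation with truncated noise and compare its solutions for different truncation levels. Section \ref{secMorawetz} proves the energy bound uniformly in the truncation. In Section \ref{secGlobal}, we deduce uniform Strichartz bounds, remove the truncation and prove scattering.

\section{Setting and Strichartz estimates}\label{secSetting}

\begin{Assumption}
The following conventions are in force throughout.
\begin{itemize}
\item[i)] The exponents, $u_0$ and the $e_m$ satisfy (i) or (ii) of Theorem \ref{main}. For $d=3$, all function spaces consist of radial functions. Condition \eqref{scat} is assumed only where we say so.
\item[ii)] The $\beta_m$ are independent Brownian motions for a filtration $(\F_t)_{t\ge0}$ satisfying the usual conditions.
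\item[iii)] We write $U(t)=e^{\im t\Delta}$, $F(u)=|u|^{\alpha-1}u$ and $\mu=\sum_me_m^2\in W^{1,\infty}$. Implicit constants may depend on the exponents, on $(e_m)$, on $u_0$ and on the order of the moments considered.
\end{itemize}
\end{Assumption}

Set $q=2+\frac4d$. Let $\ell=4\alpha$ if $d=1$, and $\ell=10$ if $d=3$. For a time interval $I$, with $L^r_{t,x}=L^r(I\times\R^d)$, define
\begin{align*}
\norm{u}_{S^0(I)}&=\norm{u}_{L^\infty(I;L^2)}+\norm{u}_{L^q_{t,x}},\\
\norm{u}_{X(I)}&=\norm{u}_{L^q_{t,x}}+\norm{\nabla u}_{L^q_{t,x}}+\norm{u}_{L^\ell_{t,x}},\\
\norm{u}_{S^1(I)}&=\norm{u}_{L^\infty(I;H^1)}+\norm{u}_{X(I)}.
\end{align*}
Elements of $S^i(I)$ are required to be continuous in $H^i$, where $H^0=L^2$. The norm of $X(I)$ controls $L^r_{t,x}$ for $q\le r\le\ell$. For forcing terms we use $N^0(I)=L^1(I;L^2)+L^{q'}_{t,x}$ and $\norm{f}_{N^1}=\norm{f}_{N^0}+\norm{\nabla f}_{N^0}$.

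\begin{Prop}[Strichartz estimates]\label{Strichartz}
Let $i\in\{0,1\}$ and $k\ge2$, and let $I$ be an interval with left endpoint $a$. With constants independent of $I$,
\[
\norm{U(\cdot-a)f}_{S^i(I)}\lesssim\norm{f}_{H^i},\qquad
\Big\Vert\int_a^\cdot U(\cdot-s)f(s)\,\df s\Big\Vert_{S^i(I)}\lesssim\norm{f}_{N^i(I)},
\]
and, for progressively measurable $\Phi_m$,
\[
\E\Big\Vert\sum_m\int_a^\cdot U(\cdot-s)\Phi_m(s)\,\df\beta_m(s)\Big\Vert_{S^i(I)}^k\lesssim\E\Big(\sum_m\int_I\norm{\Phi_m(s)}_{H^i}^2\,\df s\Big)^{k/2}.
\]
\end{Prop}

\begin{proof}
For all admissible pairs, the deterministic estimates are \cite[Theorem 2.3.3]{Caz}. The stochastic estimate is due to \cite{BM}; see \cite[Proposition 2.3]{Hornung} for general moments. We apply them to the functions and to their gradients. The $L^\ell_{t,x}$ bound follows from the admissible pair $(\ell,r)$ and the embedding $W^{1,r}\hookrightarrow L^\ell$. For $d=3$, this pair is $(10,\frac{30}{13})$.
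\end{proof}

Multiplying $\Phi_m$ by an indicator function, we can use the stochastic estimate between two stopping times. We also need the following known bound.

\begin{Prop}[Deterministic equation]\label{detNLS}
For every $R>0$ there is $K<\infty$ such that the solution of $\partial_tv=\im\Delta v-\im F(v)$ with $\norm{v(0)}_{H^1}\le R$ is global and satisfies $\norm{v}_{S^1(\R)}\le K$.
\end{Prop}

For energy-subcritical $\alpha$, this is the scattering theory of Ginibre and Velo \cite{GV} and Nakanishi \cite{Nak}; bounds in terms of the mass and the energy are also given in \cite{PV,TVZ}. For $d=3$ and $\alpha=5$, it is due to Bourgain \cite{Bou} for radial data; see \cite{CKSTT08} for general data.

The exponent $\frac{d+2}2(\alpha-1)$ lies in $(q,\ell]$, we have $\frac1{q'}-\frac1q=\frac2{d+2}$, and $\alpha>2$. Hence H\"older's inequality gives
\begin{equation}\label{Fest}
\begin{aligned}
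\norm{F(u)-F(v)}_{L^{q'}_{t,x}}&\lesssim(\norm{u}_X+\norm{v}_X)^{\alpha-1}\norm{u-v}_{L^q_{t,x}},\\
\norm{\nabla(F(u)-F(v))}_{L^{q'}_{t,x}}&\lesssim(\norm{u}_X+\norm{v}_X)^{\alpha-1}\norm{u-v}_{X}.
\end{aligned}
\end{equation}

\begin{Lemma}\label{perturb}
For every $R>0$ there are $\eps(R)>0$ and $K(R)<\infty$ with the following property. Let $I$ be an interval with left endpoint $a$, let $\norm{f}_{H^1}\le R$ and let $\norm{z}_{S^1(I)}\le\eps(R)$. Then
\[
u(t)=U(t-a)f-\im\int_a^tU(t-s)F(u(s))\,\df s+z(t)
\]
has a unique solution $u=\Psi(f,z)$ in $S^1(I)$, and $\norm{u}_{S^1(I)}\le K(R)$. The map $\Psi$ is Lipschitz with constant $K(R)$, and $u|_{[a,t]}$ depends only on $f$ and $z|_{[a,t]}$.
\end{Lemma}

\begin{proof}
Let $v$ be the solution for $z=0$. For a small constant $\eta$, Proposition \ref{detNLS} lets us split $I$ into $J=J(R,\eta)$ intervals $I_i$ with left endpoints $t_i$ and $\norm{v}_{X(I_i)}\le\eta$. The function $w=u-v-z$ has to satisfy
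\[
w(t)=U(t-t_i)w(t_i)-\im\int_{t_i}^tU(t-s)\big[F(v+z+w)-F(v)\big]\df s,\qquad t\in I_i,
\]
with $w(a)=0$. By Proposition \ref{Strichartz} and \eqref{Fest}, the right hand side is a contraction on the ball of radius $C(\norm{w(t_i)}_{H^1}+\eps)$ in $S^1(I_i)$, as long as this radius is at most $\eta$. Inductively the radii are at most $(2C)^J\eps$, so a small $\eps=\eps(R)$ gives existence and the bound.

Given two solutions in $S^1(I)$, split $I$ into intervals on which both are small in $X$, and apply \eqref{Fest} to their difference on each interval. This gives uniqueness and Lipschitz dependence. The last assertion follows from uniqueness on $[a,t]$.
\end{proof}

We now introduce the truncated noise. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For integers $n\ge2$ set
\[
g_n(\rho)=\chi(\rho/n)\big(1-\chi(n\rho)\big)\rho^{\frac{\gamma-1}2},\qquad g_\infty(\rho)=\rho^{\frac{\gamma-1}2}.
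\]
Write $G_n(u)=g_n(|u|^2)u$ and $\widetilde G_n(u)=g_n(|u|^2)^2u$. Uniformly in $n\le\infty$,
\begin{equation}\label{gbound}
g_n(\rho)+\rho|g_n'(\rho)|\lesssim\rho^{\frac{\gamma-1}2}.
\end{equation}
For a stopping time $\sigma$ and $t\ge\sigma$, let
\[
Z_n^\sigma[u](t)=-\frac12\int_\sigma^tU(t-s)\mu\widetilde G_n(u)\,\df s-\im\sum_m\int_\sigma^tU(t-s)e_mG_n(u)\,\df\beta_m .
\]
We consider the equation
\begin{equation}\label{mild}
u(t)=U(t)u_0-\im\int_0^tU(t-s)F(u(s))\,\df s+Z_n^0[u](t).
\end{equation}
For $n=\infty$, this is the mild form of \eqref{SNLS}. Since $U$ is a group, a solution satisfies the same equation started at any stopping time $\sigma$, with datum $u(\sigma)$ and with $Z_n^\sigma$ in place of $Z_n^0$.

\begin{Definition}\label{defSol}
A \emph{local mild solution} of \eqref{mild} consists of a stopping time $\tau\in(0,\infty]$ and an adapted process $u$ such that, almost surely, $u\in S^1([0,t])$ and \eqref{mild} holds for all $t<\tau$. It is \emph{global} if $\tau=\infty$ almost surely. \emph{Uniqueness} means that any two local mild solutions agree almost surely as long as both exist.
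\end{Definition}

To estimate the noise, let $Y(I)=L^2(I;L^\infty)+L^{d+2}_{t,x}$. Since $\frac1{d+2}+\frac1q=\frac12$, H\"older's inequality gives
\begin{equation}\label{holder}
\norm{bw}_{L^2_{t,x}}\le\norm{b}_{Y}\norm{w}_{S^0},\qquad\norm{b^2w}_{N^0}\lesssim\norm{b}_{Y}^2\norm{w}_{S^0}.
\end{equation}
Let $I=[\sigma,\sigma']$ for bounded stopping times $\sigma\le\sigma'$, and let $b=|u|^{\gamma-1}$. Then \eqref{gbound}, \eqref{holder} and Proposition \ref{Strichartz} yield, uniformly in $n$,
\begin{equation}\label{noiseEst}
\E\norm{Z_n^\sigma[u]}_{S^1(I)}^k\lesssim\E\Big[\big(\norm{b}_{Y(I)}+\norm{b}_{Y(I)}^2\big)^k\norm{u}_{S^1(I)}^k\Big].
\end{equation}

Fix $\bar\gamma$ with $\max\{\gamma,\gamma_c\}<\bar\gamma<\gamma_*$. Then $|u|^{\gamma-1}\le1+|u|^{\bar\gamma-1}$. Moreover $H^1\hookrightarrow L^{(d+2)(\bar\gamma-1)}$, because this exponent exceeds $q$ and is less than $5$ for $d=3$. Hence
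\begin{equation}\label{shortTime}
\big\Vert1+|u|^{\bar\gamma-1}\big\Vert_{Y(I)}\lesssim|I|^{\frac12}+|I|^{\frac1{d+2}}\norm{u}_{L^\infty(I;H^1)}^{\bar\gamma-1}.
\end{equation}
For long intervals, let $p=\alpha+3$ if $d=1$, and $p=\alpha+2$ if $d=3$. If $\gamma>\gamma_c$, then both $p$ and $(d+2)(\gamma-1)$ lie in the open interval $(q,\ell)$. By interpolation, there is $\vartheta\in(0,1]$ with
\begin{equation}\label{longTime}
\big\Vert|u|^{\gamma-1}\big\Vert_{Y(I)}\le\norm{u}_{L^{(d+2)(\gamma-1)}_{t,x}}^{\gamma-1}\le\Big(\norm{u}_{L^p_{t,x}}^{\vartheta}\norm{u}_{X(I)}^{1-\vartheta}\Big)^{\gamma-1}.
\end{equation}

\section{Truncated equation, local existence and uniqueness}\label{secLocal}

For finite $n$, the functions $G_n$ and $\widetilde G_n$ are smooth and compactly supported. This permits a contraction argument at the level of $H^1$, also for the energy-critical drift.

\begin{Prop}\label{localEx}
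For $n<\infty$, equation \eqref{mild} has a local mild solution $(u_n,\tau_n)$ such that
\begin{equation}\label{blowup}
\sup_{t<\tau_n}\norm{u_n(t)}_{H^1}=\infty\qquad\text{almost surely on }\{\tau_n<\infty\}.
\end{equation}
\end{Prop}

\begin{proof}
\emph{Step 1.} Let $f$ be $\F_0$-measurable with $\norm{f}_{H^1}\le R$. Let $\eps=\eps(R)$ and $K=K(R)$ be as in Lemma \ref{perturb}, and let $T_0\le1$. Let $\varphi$ be equal to $1$ on $[0,\eps/2]$, equal to $0$ on $[\eps,\infty)$, and affine in between. For $z\in S^1([0,T_0])$ with $z(0)=0$, set
\[
\Pi z(t)=\varphi\big(\norm{z}_{S^1([0,t])}\big)z(t).
\]
Then $\norm{\Pi z}_{S^1}\le\eps$. We claim that
\[
\norm{\Pi z-\Pi z'}_{S^1}\le3\norm{z-z'}_{S^1}.
\]
We may assume that the norm of $z'$ reaches $\eps$ no earlier than that of $z$. Denote the two cutoff factors by $\varphi_z$ and $\varphi_{z'}$, and write $\Pi z-\Pi z'=\varphi_z(z-z')+(\varphi_z-\varphi_{z'})z'$. The factor $\varphi_z-\varphi_{z'}$ is bounded by $\frac2\eps\norm{z-z'}_{S^1}$, and it vanishes once the norm of $z'$ has reached $\eps$. This proves the claim.

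The first and second derivatives of $G_n$ are bounded. So $G_n(u)-G_n(v)$ and its gradient are pointwise bounded by $C_n(|u-v|+|\nabla(u-v)|+|u-v||\nabla v|)$. We estimate the last term in $L^2_{t,x}$ by $\norm{u-v}_{L^{d+2}_{t,x}}\norm{\nabla v}_{L^q_{t,x}}$ and use $H^1\hookrightarrow L^{d+2}$. For $\norm{v}_{S^1}\le K$, this gives
\[
\norm{G_n(u)-G_n(v)}_{L^2(0,T_0;H^1)}\le C_n\Big(T_0^{\frac12}+KT_0^{\frac1{d+2}}\Big)\norm{u-v}_{S^1},
\]
and the same bound holds for $\widetilde G_n$. By Proposition \ref{Strichartz} and Lemma \ref{perturb}, the map
\[
z\mapsto Z_n^0\big[\Psi(f,\Pi z)\big]
\]
is therefore a contraction on the adapted processes in $L^2(\Omega;S^1([0,T_0]))$ with $z(0)=0$, if $T_0=T_0(R,n)$ is small. Let $z$ be the fixed point. Then $\Psi(f,\Pi z)$ solves \eqref{mild} with datum $f$ up to the positive stopping time
\[
\sigma=\inf\{t:\norm{z}_{S^1([0,t])}\ge\eps/2\}\wedge T_0 .
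\]
For $A\in\F_0$, Proposition \ref{Strichartz} gives $\E[\mathbf 1_A\norm{z}_{S^1}^2]\le C_nK^2T_0\,\Prob(A)$. After decreasing $T_0$, Chebyshev's inequality yields
\begin{equation}\label{fullStep}
\Prob(\sigma=T_0\mid\F_0)\ge\tfrac12 .
\end{equation}

\emph{Step 2.} Set $\sigma_0=0$. Suppose that the solution has been constructed up to the stopping time $\sigma_i$, and let $R_i$ be the least integer larger than $\norm{u_n(\sigma_i)}_{H^1}$. On each event $\{R_i=R\}$, apply Step 1 with datum $u_n(\sigma_i)$, the filtration $(\F_{\sigma_i+t})_{t\ge0}$ and the shifted Brownian motions. This extends the solution to a stopping time $\sigma_{i+1}>\sigma_i$. Let $\tau_n=\lim_i\sigma_i$.

Fix $R\in\N$. By \eqref{fullStep} and the conditional Borel--Cantelli lemma, almost surely on the event that $R_i=R$ for infinitely many $i$, infinitely many steps have length $T_0(R,n)$. On this event, therefore, $\tau_n=\infty$. Consequently $R_i\to\infty$ almost surely on $\{\tau_n<\infty\}$, which proves \eqref{blowup}.
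\end{proof}

Differences of solutions are estimated at the level of $L^2$, where the bounds are uniform in the truncation. Let $\delta=\frac12\min\{\gamma-1,\bar\gamma-\gamma\}>0$.

\begin{Lemma}\label{difference}
Let $u$ and $v$ be local mild solutions of \eqref{mild} with indices $n$ and $n'$, where $n\le n'\le\infty$. Let $\sigma\le T$ be a stopping time, smaller than both existence times, such that $\norm{u}_{S^1([0,\sigma])}+\norm{v}_{S^1([0,\sigma])}\le K$ almost surely. Then
\[
\E\norm{u-v}_{S^0([0,\sigma])}^2\le C(K,T)\,\eps_{n,n'}^2,
\]
where $\eps_{n,n'}=n^{-\delta}$ if $n<n'$, and $\eps_{n,n}=0$. In particular, solutions of \eqref{mild} are unique for every $n\le\infty$.
\end{Lemma}

\begin{proof}
Let $w=u-v$ and $b=1+(|u|+|v|)^{\bar\gamma-1}$. If $n<n'$, the functions $g_n$ and $g_{n'}$ agree on $[2/n,n]$. Hence $|g_n-g_{n'}|(\rho)\lesssim n^{-\delta}(1+\rho^{(\bar\gamma-1)/2})$. Together with \eqref{gbound}, this gives
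\begin{equation}\label{pointDiff}
|G_n(u)-G_{n'}(v)|\lesssim b\,\big(|w|+\eps_{n,n'}|v|\big),\qquad
|\widetilde G_n(u)-\widetilde G_{n'}(v)|\lesssim b^2\big(|w|+\eps_{n,n'}|v|\big).
\end{equation}
For $\eta\in(0,1)$, set $\sigma_0=0$ and
\[
\sigma_{i+1}=\inf\big\{t\ge\sigma_i:\ t-\sigma_i+\norm{u}_{X([\sigma_i,t])}+\norm{v}_{X([\sigma_i,t])}\ge\eta\big\}\wedge\sigma .
\]
The norm of $X$ is a sum of Lebesgue norms with finite exponents. So $\sigma_J=\sigma$ for a deterministic number $J=J(K,T,\eta)$. On $I_i=[\sigma_i,\sigma_{i+1}]$, estimate \eqref{shortTime} gives $\norm{b}_{Y(I_i)}\le C_K\eta^{1/(d+2)}$. By \eqref{Fest}, \eqref{holder}, \eqref{pointDiff} and Proposition \ref{Strichartz},
\[
\E\norm{w}_{S^0(I_i)}^2\le C\,\E\norm{w(\sigma_i)}_{L^2}^2+C_K\eta^{\frac2{d+2}}\,\E\norm{w}_{S^0(I_i)}^2+C_K\eps_{n,n'}^2 .
\]
All terms are finite. Choose $\eta=\eta(K)$ so that the middle term can be absorbed, and iterate $J$ times, starting from $w(0)=0$. Uniqueness follows by localization.
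\end{proof}

\section{Energy bounds via Morawetz estimates}\label{secMorawetz}

In this section $n<\infty$ is fixed and $u=u_n$. The constants in the a priori estimates will not depend on $n$. We write
\[
\rho=|u|^2,\qquad j=\operatorname{Im}(\bar u\nabla u),\qquad h_m=e_mg_n(\rho),\qquad c_\alpha=\frac{\alpha-1}{\alpha+1},
\]
and
\[
\En(t)=1+\sup_{s\le t}E(u(s)),\qquad H(t)=\sum_m\int_0^t\!\!\int\rho\,|\nabla h_m|^2\,\df x\,\df s .
\]
The Morawetz functionals are
\begin{align*}
\Mo(u)&=\int w\,j\,\df x, & w(x)&=\int_{-\infty}^x\rho(y)\,\df y, &&\text{if }d=1,\\
\Mo_L(u)&=\int\nabla a_L\cdot j\,\df x, & a_L(x)&=\sqrt{L^2+|x|^2},\quad L>0, &&\text{if }d=3 .
\end{align*}

\begin{Lemma}\label{ito}
Almost surely, for $t<\tau_n$, we have $\norm{u(t)}_{L^2}=\norm{u_0}_{L^2}$ and
\begin{equation}\label{itoE}
E(u(t))=E(u_0)+\frac12H(t)-\sum_m\int_0^t\!\!\int j\cdot\nabla h_m\,\df x\,\df\beta_m .
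\end{equation}
If $d=1$, then
\begin{equation}\label{itoM1}
\Mo(u(t))=\Mo(u_0)+\int_0^t\!\!\int\Big((\partial_x\rho)^2+c_\alpha|u|^{\alpha+3}\Big)\df x\,\df s-\sum_m\int_0^t\!\!\int w\rho\,\partial_xh_m\,\df x\,\df\beta_m .
\end{equation}
If $d=3$, then
\begin{equation}\label{itoM3}
\begin{aligned}
\Mo_L(u(t))=\Mo_L(u_0)&+\int_0^t\!\!\int\Big(2\,\nabla\bar u\cdot\nabla^2a_L\nabla u-\tfrac12\rho\,\Delta^2a_L+c_\alpha|u|^{\alpha+1}\Delta a_L\Big)\df x\,\df s\\
&-\sum_m\int_0^t\!\!\int\rho\,\nabla a_L\cdot\nabla h_m\,\df x\,\df\beta_m .
\end{aligned}
\end{equation}
\end{Lemma}

\begin{proof}
By localization, we may work up to a bounded stopping time on which the $S^1$ norm of $u$ is bounded. Let $\Phi$ be the mass, $E$, $\Mo$ or $\Mo_L$. Each is a $C^2$ functional on $H^1$ whose derivatives are bounded and uniformly continuous on bounded sets. Let $J_\eps$ be the convolution with a Gaussian approximate identity, and let $u^\eps=J_\eps u$. Then $u^\eps\to u$ in $S^1$, and the identity
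\[
\df u^\eps=\big(\im\Delta u^\eps-\im F(u^\eps)\big)\df t+\im r^\eps\df t-\frac12\sum_mJ_\eps(h_m^2u)\,\df t-\im\sum_mJ_\eps(h_mu)\,\df\beta_m
\]
holds in $H^1$, with $r^\eps=F(u^\eps)-J_\eps F(u)$. We apply It\^o's formula to $\Phi(u^\eps)$ and treat the three groups of terms in turn.

\emph{The deterministic vector field.} In the direction $\im\Delta v-\im F(v)$ at a smooth $v$, the mass and the energy have derivative zero. The densities associated with $v$ have the derivatives
\[
\dot\rho=-2\operatorname{div}j,\qquad
\dot j=-2\operatorname{div}\operatorname{Re}(\nabla\bar v\otimes\nabla v)+\nabla\big(\tfrac12\Delta\rho-c_\alpha|v|^{\alpha+1}\big).
\]
Testing with $\nabla a_L$ gives the drift in \eqref{itoM3}. For $d=1$, we have $\dot w=-2j$ and $\partial_xw=\rho$. So the derivative of $\Mo$ is
\[
\int\Big(-2j^2+2\rho|\partial_xv|^2+\tfrac12(\partial_x\rho)^2+c_\alpha|v|^{\alpha+3}\Big)\df x .
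\]
Since $\rho|\partial_xv|^2=j^2+\frac14(\partial_x\rho)^2$, this is the drift in \eqref{itoM1}. These expressions are continuous functions of $v\in H^1$, so they converge when $v=u^\eps$ and $\eps\to0$.

\emph{The commutator.} Since $2\alpha\in[q,\ell]$, we have $r^\eps\to0$ in $L^2_{t,x}$. By \eqref{Fest}, we also have $\nabla r^\eps\to0$ in $L^{q'}_{t,x}$. For the mass and the Morawetz functionals, an integration by parts gives $|\Phi'(v)[r]|\le C(\norm{v}_{H^1})\norm{r}_{L^2}$. For the energy,
\[
|E'(v)[r]|\le\norm{\nabla v}_{L^q}\norm{\nabla r}_{L^{q'}}+\norm{F(v)}_{L^2}\norm{r}_{L^2}.
\]
Thus the contribution of $r^\eps$ tends to zero.

\emph{The noise.} Since $g_n$ is smooth and compactly supported, the sums $\sum_m\norm{h_mu}_{H^1}^2$ and $\sum_m\norm{h_m^2u}_{H^1}$ are bounded. By dominated convergence, the remaining terms tend to
\[
\sum_m\Phi'(u)[-\im h_mu]\,\df\beta_m+\frac12\sum_m\Big(\Phi''(u)[-\im h_mu,-\im h_mu]-\Phi'(u)[h_m^2u]\Big)\df t .
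\]
This equals $\sum_m\big(\phi_m'(0)\,\df\beta_m+\frac12\phi_m''(0)\,\df t\big)$, where $\phi_m(s)=\Phi(e^{-\im sh_m}u)$. Multiplication of $u$ by $e^{-\im sh_m}$ leaves $\rho$ and $w$ unchanged, and it acts by
\[
j\mapsto j-s\rho\nabla h_m,\qquad|\nabla u|^2\mapsto|\nabla u|^2-2s\,j\cdot\nabla h_m+s^2\rho|\nabla h_m|^2 .
\]
So $\phi_m$ is constant for the mass, affine for $\Mo$ and $\Mo_L$, and quadratic for $E$. Its coefficients give the asserted identities.
\end{proof}

For a small $\kappa\in(0,1)$ to be fixed in the next lemma, let $\omega(x)=|x|^{-1}\min\{|x|^\kappa,|x|^{-\kappa}\}$. Define
\[
D(t)=\begin{cases}
\displaystyle\int_0^t\!\!\int\Big((\partial_x\rho)^2+|u|^{\alpha+3}\Big)\df x\,\df s,&d=1,\\[3mm]
\displaystyle\int_0^t\!\!\int\Big(\omega|\nabla u|^2+|x|^{-1}|u|^{\alpha+1}\Big)\df x\,\df s,&d=3.
\end{cases}
\]
The next lemma is where the bound $\gamma<\gamma_*$ enters the a priori estimate.

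\begin{Lemma}\label{heating}
There are $\kappa>0$ and $\theta<\frac12$ such that, almost surely for $t<\tau_n$,
\begin{equation}\label{heatEst}
H(t)\lesssim\En(t)^\theta D(t)+\int_0^t\En(s)\,\df s .
\end{equation}
Under \eqref{scat}, the last integral can be omitted. Moreover,
\begin{equation}\label{LpEst}
\int_0^t\!\!\int|u|^p\,\df x\,\df s\lesssim\En(t)^{\frac14}D(t).
\end{equation}
\end{Lemma}

\begin{proof}
\emph{Step 1.} We show that for each $\gamma'\in(\gamma_c,\gamma_*)$, and all sufficiently small $\kappa$, there is $\theta<\frac12$ with
\begin{equation}\label{core}
\int_0^t\!\!\int\rho^{\gamma'-2}|\nabla\rho|^2\,\df x\,\df s\lesssim\En(t)^\theta D(t).
\end{equation}
Here the integrand is understood to be zero where $\rho=0$.

Let $d=1$. By the fundamental theorem of calculus and the Cauchy--Schwarz inequality,
\begin{equation}\label{sup1}
\norm{u}_{L^\infty}^{\frac{\alpha+3}2}\lesssim\int|u|^{\frac{\alpha+1}2}|\partial_xu|\,\df x\lesssim\En .
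\end{equation}
Hence \eqref{core} holds with $\theta=4(\gamma'-2)/(\alpha+3)$. This is less than $\frac12$ precisely when $\gamma'<(\alpha+19)/8$.

Let $d=3$ and $r=|x|$. Integrating from $r$ to infinity, as in Strauss' radial lemma \cite{Strauss}, and using mass conservation, we get
\begin{equation}\label{sup3}
r^2|u|^{\frac{\alpha+3}2}\lesssim\int|u|^{\frac{\alpha+1}2}|\nabla u|\,\df x\lesssim\En,\qquad
r^2|u|^2\lesssim\int|u||\nabla u|\,\df x\lesssim\En^{\frac12}.
\end{equation}
Set
\[
\theta_0=\frac{4(\gamma'-1)}{\alpha+3}<\frac12,\qquad\theta_1=\gamma'-1>\frac12,\qquad\theta_s=(1-s)\theta_0+s\theta_1 .
\]
Taking geometric means of the two bounds in \eqref{sup3} gives
\[
\rho^{\gamma'-1}\lesssim\En^{\theta_s-s\theta_1/2}\,r^{-2\theta_s},\qquad0\le s\le1 .
\]
For $r\le1$, we take $s=0$. For $r\ge1$, let $s_0\in(0,1)$ satisfy $\theta_{s_0}=\frac12$. At $s=s_0$, the exponent of $\En$ is strictly less than $\frac12$. So we can take $s$ slightly larger than $s_0$, keeping that exponent below $\frac12$ while $2\theta_s>1$. Thus $\rho^{\gamma'-1}\lesssim\En^\theta\omega$ for some $\theta<\frac12$ and all small $\kappa$. Since $|\nabla\rho|^2\le4\rho|\nabla u|^2$, estimate \eqref{core} follows.

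\emph{Step 2.} Let $\Lambda=\sum_m|\nabla e_m|^2$. By \eqref{gbound},
\[
H(t)\lesssim\int_0^t\!\!\int\big(\rho^{\gamma-2}|\nabla\rho|^2+\Lambda\rho^\gamma\big)\df x\,\df s .
\]
Distinguishing $\rho\le1$ and $\rho>1$ gives
\[
\rho^{\gamma-2}|\nabla\rho|^2\le4|\nabla u|^2+\rho^{\bar\gamma-2}|\nabla\rho|^2 .
\]
Moreover $2<2\gamma<\alpha+1$, so $\int\rho^\gamma\,\df x\lesssim\En$. Now \eqref{core} with $\gamma'=\bar\gamma$ proves \eqref{heatEst}.

Under \eqref{scat}, we apply \eqref{core} with $\gamma'=\gamma$, and only the term $\Lambda\rho^\gamma$ remains. For $d=3$, Hardy's inequality gives
\[
\int\Lambda\rho^\gamma\,\df x\lesssim\int|\nabla\rho^{\gamma/2}|^2\,\df x\lesssim\int\rho^{\gamma-2}|\nabla\rho|^2\,\df x,
\]
which is covered by \eqref{core}. For $d=1$, we have $\Lambda\in L^1$ and $\gamma>3$, and
\[
\norm{\rho}_{L^\infty}^3\lesssim\Big(\int\rho^{\frac12}|\partial_x\rho|\,\df x\Big)^2\lesssim\int(\partial_x\rho)^2\,\df x .
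\]
By \eqref{sup1}, therefore, $\int\Lambda\rho^\gamma\,\df x\lesssim\En^{4(\gamma-3)/(\alpha+3)}\int(\partial_x\rho)^2\,\df x$, and the exponent is less than $\frac12$.

Finally, \eqref{LpEst} is immediate for $d=1$. For $d=3$, it follows from $|u|\lesssim\En^{1/4}|x|^{-1}$, which is the second bound in \eqref{sup3}.
\end{proof}

\begin{Prop}\label{energyBound}
The solution $u_n$ is global. For all $k\ge2$ and $T<\infty$,
\begin{equation}\label{uniformMoments}
\E\big[\En(T)^k+D(T)^{2k}\big]\le C(k,T),
\end{equation}
where the constant does not depend on $n$. Under \eqref{scat}, it does not depend on $T$ either.
\end{Prop}

\begin{proof}
For $K>\norm{u_0}_{H^1}$, let $\sigma=\inf\{t<\tau_n:\norm{u}_{S^1([0,t])}\ge K\}\wedge T$. By \eqref{blowup}, we have $\sigma<\tau_n$. We evaluate $\En$, $H$ and $D$ at $t\wedge\sigma$, and we denote the norm of $L^k(\Omega)$ by $\norm{\cdot}_k$. Then
\[
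y(t):=\norm{\En(t\wedge\sigma)}_k+\norm{H(t\wedge\sigma)}_k
\]
is nondecreasing and bounded on $[0,T]$.

\emph{The energy.} By the Cauchy--Schwarz inequality,
\[
\sum_m\Big(\int j\cdot\nabla h_m\,\df x\Big)^2\le\norm{\nabla u}_{L^2}^2\sum_m\int\rho|\nabla h_m|^2\,\df x .
\]
So the martingale in \eqref{itoE} has quadratic variation at most $2\En H$. The Burkholder--Davis--Gundy inequality gives $\norm{\En}_k\lesssim1+\norm{H}_k+\norm{\En}_k^{1/2}\norm{H}_k^{1/2}$, and hence
\begin{equation}\label{first}
\norm{\En}_k\lesssim1+\norm{H}_k .
\end{equation}

\emph{The Morawetz integral.} We have $0\le w\le\norm{u_0}_{L^2}^2$ and $|\nabla a_L|\le1$. Therefore $|\Mo|$ and $|\Mo_L|$ are bounded by $C\En^{1/2}$. By the Cauchy--Schwarz inequality and mass conservation, the martingales in \eqref{itoM1} and \eqref{itoM3} have quadratic variation at most $CH$. These constants do not depend on $L$. For $d=1$, the Burkholder--Davis--Gundy inequality now gives
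\begin{equation}\label{second}
\norm{D}_{2k}\lesssim\norm{\En^{\frac12}}_{2k}+\norm{H^{\frac12}}_{2k}\lesssim y^{\frac12}.
\end{equation}
For $d=3$, a direct computation shows that
\[
\nabla^2a_L\ge L^2a_L^{-3}\,\mathrm{Id},\qquad\Delta a_L\ge2a_L^{-1},\qquad-\Delta^2a_L=15L^4a_L^{-7}\ge0 .
\]
In the same way as before, we obtain, uniformly in $L$,
\[
\Big\Vert\int_0^{t\wedge\sigma}\!\!\int\big(L^2a_L^{-3}|\nabla u|^2+a_L^{-1}|u|^{\alpha+1}\big)\df x\,\df s\Big\Vert_{2k}\lesssim y^{\frac12}.
\]
For the potential term, let $L\to0$ and use monotone convergence. For the gradient term, use Minkowski's inequality and
\[
\omega\lesssim\sum_{L\in2^{\mathbb Z}}\min\{L^\kappa,L^{-\kappa}\}\,L^2a_L^{-3}.
\]
This proves \eqref{second} for $d=3$ as well.

\emph{Conclusion.} Since $2\theta<1$, H\"older's inequality and \eqref{second} give
\[
\norm{\En^\theta D}_k\le\norm{\En^\theta}_{2k}\norm{D}_{2k}\le\norm{\En}_k^\theta\norm{D}_{2k}\lesssim y^{\theta+\frac12}.
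\]
Combining this with \eqref{heatEst} and \eqref{first}, we arrive at
\[
y(t)\le C+Cy(t)^{\theta+\frac12}+C\int_0^ty(s)\,\df s .
\]
Here $C$ is independent of $n$, $K$ and $T$, and the integral is absent under \eqref{scat}. Since $\theta+\frac12<1$, the middle term can be absorbed. Gronwall's lemma then bounds $y(T)$, and \eqref{second} bounds $\norm{D}_{2k}$.

As $K\to\infty$, we have $\sigma\nearrow\tau_n\wedge T$. By monotone convergence, the energy is almost surely bounded on $[0,\tau_n\wedge T)$. So \eqref{blowup} gives $\tau_n>T$ almost surely, and \eqref{uniformMoments} follows.
\end{proof}

\section{Global existence and scattering}\label{secGlobal}

We first convert the energy bound into a Strichartz bound that holds uniformly in the truncation.

\begin{Prop}\label{tight}
For every $T<\infty$,
\[
\lim_{\lambda\to\infty}\ \sup_{n<\infty}\Prob\big(\norm{u_n}_{S^1([0,T])}>\lambda\big)=0 .
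\]
Under \eqref{scat}, the convergence is uniform in $T$.
\end{Prop}

\begin{proof}
Write $u=u_n$. For the first assertion, set $A(t)=t$. For the second, set $A(t)=\int_0^t\int|u|^p\,\df x\,\df s$. For $R>\norm{u_0}_{H^1}$, let
\[
\sigma=\inf\{t:\norm{u(t)}_{H^1}\ge R\text{ or }A(t)\ge R\}\wedge T .
\]
By \eqref{LpEst} and Proposition \ref{energyBound}, $\Prob(\sigma<T)\to0$ as $R\to\infty$. This convergence is uniform in $n$, and in the second case also in $T$.

Fix $R$, and let $\eps=\eps(R)$ and $K=K(R)$ be as in Lemma \ref{perturb}. For $\eta\in(0,1)$ and $J=\lceil R/\eta\rceil$, set
\[
\sigma_i=\inf\{t:A(t)\ge i\eta\}\wedge\sigma,\qquad i=0,\dots,J .
\]
Then $\sigma_0=0$ and $\sigma_J=\sigma$. For $i<J$, let $z_i=Z_n^{\sigma_i}[u]$ and
\[
\sigma_i'=\inf\{t\ge\sigma_i:\norm{z_i}_{S^1([\sigma_i,t])}\ge\eps\}\wedge\sigma_{i+1},\qquad I_i=[\sigma_i,\sigma_i'].
\]
On $I_i$ we have $u=\Psi(u(\sigma_i),z_i)$. Lemma \ref{perturb} therefore gives $\norm{u}_{S^1(I_i)}\le K$. The increment of $A$ over $I_i$ is at most $\eta$. By \eqref{shortTime} in the first case and by \eqref{longTime} in the second,
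\[
\big\Vert|u|^{\gamma-1}\big\Vert_{Y(I_i)}\le C_R\eta^\nu
\]
for some $\nu>0$ that depends only on the exponents. Choose $k\ge2$ with $k\nu\ge2$. Then \eqref{noiseEst} and Chebyshev's inequality give
\[
\Prob(\sigma_i'<\sigma_{i+1})\le\eps^{-k}\,\E\norm{z_i}_{S^1(I_i)}^k\le C_R\eta^2 .
\]
If none of these $J$ events occurs, the intervals $I_i$ cover $[0,\sigma]$. Hence
\[
\Prob\big(\norm{u}_{S^1([0,T])}>JK\big)\le\Prob(\sigma<T)+C_R\eta,
\]
where $C_R$, $J$ and $K$ do not depend on $n$ or $T$. To conclude, choose first $R$ large and then $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{ad a):} Uniqueness was proved in Lemma \ref{difference}. To prove existence, fix $T<\infty$ and $n<n'<\infty$. Stop $u_n$ and $u_{n'}$ when the sum of their $S^1$ norms reaches a large number $K$. By Lemma \ref{difference}, for every $\eta>0$,
\[
\Prob\big(\norm{u_n-u_{n'}}_{S^0([0,T])}>\eta\big)\le\frac{C(K,T)}{\eta^2n^{2\delta}}+2\sup_{i<\infty}\Prob\big(\norm{u_i}_{S^1([0,T])}\ge K/2\big).
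\]
By Proposition \ref{tight}, the sequence $(u_n)$ is Cauchy in probability in $S^0([0,T])$. Let $u$ be its limit, which is adapted. Along a subsequence, the convergence holds almost surely for every $T$. In particular, $u$ conserves the mass.

The norms of $L^\infty H^1$ and $X$ are lower semicontinuous under convergence in $S^0$. By Fatou's lemma, \eqref{uniformMoments} gives \eqref{moments}. In the same way, Proposition \ref{tight} shows that
\begin{equation}\label{limitBound}
\norm{u}_{L^\infty(0,T;H^1)}+\norm{u}_{X([0,T])}<\infty\qquad\text{almost surely.}
\end{equation}
By \eqref{Fest}, \eqref{holder}, \eqref{shortTime}, \eqref{pointDiff} and Proposition \ref{tight}, we have
\[
F(u_n)\to F(u)\ \text{ and }\ \widetilde G_n(u_n)\to\widetilde G_\infty(u)\ \text{ in }N^0,\qquad G_n(u_n)\to G_\infty(u)\ \text{ in }L^2_{t,x},
\]
in probability on $[0,T]$. Thus we can pass to the limit in \eqref{mild}, and $u$ satisfies this equation with $n=\infty$.

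By \eqref{limitBound} and the same estimates, $F(u)$ and $\mu\widetilde G_\infty(u)$ belong almost surely to $N^1([0,T])$, and $G_\infty(u)$ belongs to $L^2(0,T;H^1)$. Proposition \ref{Strichartz}, after localization, shows that the right hand side of \eqref{mild} is continuous in $H^1$. Hence $u$ is a global mild solution.

\emph{ad b):} Under \eqref{scat}, the bounds in Propositions \ref{energyBound} and \ref{tight} are uniform in $T$. So \eqref{moments} and \eqref{limitBound} hold with $T=\infty$. By \eqref{Fest}, \eqref{holder} and \eqref{longTime}, almost surely
\[
\lim_{t\to\infty}\Big(\norm{F(u)}_{N^1([t,\infty))}+\norm{\mu\widetilde G_\infty(u)}_{N^1([t,\infty))}\Big)=0,\qquad\sum_m\int_0^\infty\norm{e_mG_\infty(u)}_{H^1}^2\,\df s<\infty .
\]
Now consider
\[
U(-t)u(t)=u_0-\int_0^tU(-s)\Big(\im F(u)+\tfrac12\mu\widetilde G_\infty(u)\Big)\df s-\im\sum_m\int_0^tU(-s)e_mG_\infty(u)\,\df\beta_m .
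\]
By Proposition \ref{Strichartz}, the first integral is Cauchy in $H^1$ as $t\to\infty$. The second is a continuous $H^1$-valued local martingale whose total quadratic variation is almost surely finite, so it converges almost surely. Therefore $u_+=\lim_{t\to\infty}U(-t)u(t)$ exists almost surely in $H^1$.
\end{proof}

\begin{Remark}\label{limits}
We close with the cases that remain open.

The noise is weaker than the drift at large amplitudes whenever $2\gamma-1<\alpha$, that is, whenever $\gamma<\gamma_c+\frac12(\alpha-\alpha_c)$. Our range has the factor $\frac18$ in place of $\frac12$, and we do not know the sharp threshold. The defocusing term is essential in \eqref{sup1} and \eqref{sup3}. The theorem therefore says nothing about mass-supercritical noise without a deterministic nonlinearity, or with a focusing one.

In three dimensions, radial symmetry is used to confine large values of $u$ to a neighbourhood of the origin, where the weight $\omega$ is large. Without symmetry, we have no substitute for \eqref{core}. In two dimensions, $-\Delta^2a_L$ changes sign, and the proof of \eqref{second} does not apply.
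\end{Remark}

\end{document}
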